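# The graviton spectrum of primordial hydrogen and helium and the gravitational Lyman-α line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Yu estimated the gravitational wave background from transitions of primordial atoms. They found a peak $\Omega\sim10^{-48}$ due to He⁺, six orders of magnitude above hydrogen. We calculate the spectrum around this peak by summing every line and the recombination continuum that end on the ground state of H or He⁺. A convergent sum rule bounds the transitions to all other bound levels. The peak is $\Omega=3.6\times10^{-54}$ at $\omega_0=1.2\times10^{13}\,\mathrm{s}^{-1}$, and He⁺ exceeds hydrogen by only a factor of four. We also show that the $n=2$ level, usually taken not to emit gravitons, does so through the electron spin. The $2p_{3/2}\to1s$ rate is $3G\omega^2/4\alpha$ times the Lyman-α Einstein coefficient, and this line outshines $3d\to1s$ in hydrogen below $z\simeq760$. Finally, electron–positron annihilation alone gives $\Omega>10^{-42}$ at the frequency of the atomic peak, whatever the reheating temperature.

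## I. Introduction

The gravitational waves seen by ground-based interferometers [1] lie below a few kHz, and much recent work asks what may be found at higher frequencies [2]. Many of the proposed sources need new physics. Among those that do not are the primordial plasma [3], stellar interiors [4], and atoms, which can change level by emitting a graviton. The atomic background was calculated by Hu and Yu [5]. They kept the levels with $n\le4$ and assigned Boltzmann populations to fully recombined atoms. They obtained $\Omega\sim10^{-54}$ for hydrogen and $\Omega\sim10^{-48}$ for He⁺. We know of no later calculation of this spectrum.

The emission rates themselves have a longer history. The $3d\to1s$ rate is treated in Refs. [5–7], and Dyson [8] gave a sum rule for graviton absorption that includes ionization. Chen and Chiou [9] coupled a gravitational wave to the Dirac atom in the limit $e^{i\mathbf k\cdot\mathbf x}\to1$, in which the coupling is even under parity. Most recently, Savvidy and Savvidis, and Savvidy [10], expressed the mass quadrupole rates between bound levels through radial integrals and introduced a graviton Gunn–Peterson depth. They conclude that gravitons do not connect $n=2$ with the ground state. Fine structure is not included in their treatment.

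In this paper, we first obtain the strengths of all transitions to the ground state of a hydrogen-like atom. These include a series $np_{3/2}\to1s$, driven by the electron spin, which begins at $n=2$. We then sum the transitions over the ionization history and bound what is left over. This determines the peak to about 5% and lowers it by more than five orders of magnitude. Next, we relate the graviton Lyman-α line to the photon one after recombination. Lastly, we show that the plasma produces a much larger background at the same frequency.

We work in linearized gravity in a homogeneous Universe, and each rate is given at leading order in $Z\alpha$. We set $\hbar=c=k_B=1$.

## II. Graviton emission rates for hydrogen-like atoms

Consider an electron of reduced mass $m$ bound to a nucleus of charge $Z$. The binding energy is $B=(Z\alpha)^2m/2$ and the Bohr radius is $a_B=1/(Z\alpha m)$. The mass and current quadrupole moments are

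$$Q_{ij}=m\,x_{\langle i}x_{j\rangle},\qquad J_{ij}=\int d^3x\;x_{\langle i}(\mathbf x\times\boldsymbol\pi)_{j\rangle},$$

where $\boldsymbol\pi$ is the momentum density and the brackets denote the symmetric trace-free part. They radiate the power $\frac G5\dddot Q_{ij}\dddot Q_{ij}+\frac{16G}{45}\dddot J_{ij}\dddot J_{ij}$ [11]. The rate of a transition $b\to a$ of energy $\omega$ is therefore

$$\Gamma=\frac{2G}{5}\frac{g_a}{g_b}\,\omega^3\mu,\qquad \mu=\omega^2\sum_{ij}\Big(|\langle b|Q_{ij}|a\rangle|^2+\frac{16}{9}|\langle b|J_{ij}|a\rangle|^2\Big).\tag{1}$$

Here $g_a$ and $g_b$ are the degeneracies. The dimensionless strength $\mu$ is summed over the upper states and averaged over the lower ones. The first term is the rate derived in Ref. [5].

We begin with the mass quadrupole, and measure $r$ in units of $a_B$. Since $\dot Q_{ij}=2x_{\langle i}p_{j\rangle}$, we have $\dot Q_{ij}\psi_{1s}=2ir\,\hat x_{\langle i}\hat x_{j\rangle}\psi_{1s}$. Only $d$ states couple to $1s$, and

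$$\mu_n=\frac83\Big(\int_0^\infty R_{n2}R_{10}\,r^3dr\Big)^2 .$$

The radial functions are $R_{10}=2e^{-r}$ and [12]

$$R_{n2}=\frac1{5!}\sqrt{\frac{(n+2)!}{2n\,(n-3)!}}\Big(\frac2n\Big)^{7/2}r^2e^{-r/n}\,{}_1F_1(3-n;6;2r/n).$$

Using $\int_0^\infty r^5e^{-qr}{}_1F_1(c;6;\kappa r)\,dr=5!\,q^{c-6}(q-\kappa)^{-c}$, we obtain

$$\mu_n=\frac{2^{11}}3\,\frac{n^5(n^2-4)(n-1)^{2n-5}}{(n+1)^{2n+5}}\quad\text{at}\quad u\equiv\frac\omega B=1-\frac1{n^2}.\tag{2}$$

For $n=3,\dots,8$ the strengths are 0.3955, 0.1855, 0.0976, 0.0570, 0.0361 and 0.0243. The first gives the known rate $\Gamma_{3d}=5.7\times10^{-40}Z^6\,\mathrm s^{-1}$, and the first two agree with the absorption coefficients of Ref. [10].

A continuum state has $u=1+k^2$. Normalized to $2\pi\delta(k-k')$, its radial function is

$$R_{k2}=\frac{2k}{5!}\,e^{\pi/2k}\,|\Gamma(3+i/k)|\,(2kr)^2e^{-ikr}\,{}_1F_1(3+i/k;6;2ikr).$$

The same integral gives

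$$\frac{d\mu}{du}=\frac{2^{10}}3\,\frac{4u-3}{u^5}\,\frac{e^{-4\arctan(k)/k}}{1-e^{-2\pi/k}}.\tag{3}$$

These are the standard quadrupole matrix elements of hydrogen in a convenient normalization. By completeness their total is $\frac83\langle r^2\rangle=8$, which is Dyson's sum rule [8]. The $3d$ line carries only 5% of the total, so the other transitions must be examined.

We now turn to the current quadrupole. The momentum density of a Pauli electron is $\boldsymbol\pi=\mathrm{Re}\,\psi^\dagger\mathbf p\,\psi+\frac12\nabla\times(\psi^\dagger\mathbf S\psi)$. Integration by parts gives

$$J_{ij}=x_{\langle i}L_{j\rangle}+\tfrac32\,x_{\langle i}S_{j\rangle},\tag{4}$$

which is the form familiar from spinning binaries [13]. The momentum of the electromagnetic field contributes only at relative order $(Z\alpha)^2$, and the nuclear spin at relative order $m/m_{\rm nucleus}$.

The first term in Eq. (4) has orbital rank two and cannot connect $p$ with $s$. The second is a vector in orbital space, so it can. Since its total rank is two, it connects $1s_{1/2}$ only with $np_{3/2}$.

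Let $d_n=a_B\int R_{n1}R_{10}r^3dr$ be the dipole radial integral. Then $\sum_{m_l}\langle1s|x_i|npm_l\rangle\langle npm_l|x_k|1s\rangle=\delta_{ik}d_n^2/3$. The symmetric trace-free projector obeys $\Pi_{ij,il}=\frac53\delta_{jl}$, and $\mathbf S^2=\frac34$. Hence

$$\sum|\langle np|J_{ij}|1s\rangle|^2=\frac94\cdot\frac53\cdot\frac34\cdot\frac{d_n^2}{3}=\frac{15}{16}d_n^2,\qquad \tilde\mu_n=\frac53\,\omega^2d_n^2 .$$

We insert this in Eq. (1) with $g_b/g_a=2$, and compare with the Einstein coefficient $A_{np\to1s}=\frac49\alpha\omega^3d_n^2$. The result is

$$\boxed{\;\Gamma(np_{3/2}\to1s)=\frac34\,\frac{G\omega^2}{\alpha}\,A_{np\to1s}\;}\tag{5}$$

For $n=2$ we have $d_2^2=2^{15}a_B^2/3^9$, so that

$$\tilde\mu_2=\frac{5\cdot2^9}{3^8}(Z\alpha)^2,\qquad \Gamma_\alpha\equiv\Gamma(2p_{3/2}\to1s)=4.5\times10^{-44}Z^8\ \mathrm s^{-1}.\tag{6}$$

The absence of an $n=2$ line is thus a property of the mass quadrupole only. The $2p_{3/2}$ level is the lowest that can emit a single graviton.

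The coefficient can be checked against electromagnetism. Magnetic quadrupole photon emission follows from the same matrix element on replacing $16G$ by $\alpha/m^2$ and doubling the spin current. Equation (5) then becomes $\frac3{16}(\omega/m)^2A=4.7\times10^{-2}\,\mathrm s^{-1}$ for hydrogen, which is the known M2 rate [14]. For $n\ge3$ the spin lines coincide with the $nd$ lines and are corrections of relative order $(Z\alpha)^2$, so we keep only $n=2$.

It remains to control the mass quadrupole transitions that end on excited levels. For a bound orbital $\psi$ of energy $E$, completeness gives $\int\omega^2d\mu\le\sum_{ij}\|\ddot Q_{ij}\psi\|^2$, where

$$\ddot Q_{ij}=\frac2m\,p_{\langle i}p_{j\rangle}-\frac{2Z\alpha}{r}\,\hat x_{\langle i}\hat x_{j\rangle}$$

and $r$ is again in ordinary units. Define $V^2=\langle(Z\alpha/r)^2\rangle=4B^2/[n^3(l+\frac12)]$. The Schrödinger equation and the virial theorem give $\|p^2\psi/2m\|^2=V^2-3E^2\le V^2$. The two terms of $\ddot Q_{ij}\psi$ therefore have norms at most $4\sqrt{2/3}\,V$ and $2\sqrt{2/3}\,V$, so $\int\omega^2d\mu\le24V^2$. Summing over all excited orbitals, we find

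$$\sum_{n\ge2}\sum_{l,m_l}\int\omega^2d\mu_{nlm_l}\le192B^2\sum_{n\ge2}\frac1{n^2}<124B^2 .\tag{7}$$

This sum converges, so no cutoff on $n$ is needed.

## III. The density spectrum of gravitational waves

Let $n_+$ be the density of bare nuclei and $\lambda=(2\pi/m_eT)^{1/2}$. In equilibrium with the free electrons, an orbital of energy $E$ has the population

$$\nu(E)=n_en_+\lambda^3e^{-E/T}.$$

We write the actual population as $\beta\nu(E)$, with $\beta=1$ in the continuum. By Eq. (1), a transition to the orbital $a$ radiates the power $P=\frac{2G}5\omega^4\mu\,\beta\,\nu(E_a)e^{-\omega/T}$ per unit volume, where $\beta$ refers to the upper level.

The energy emitted in a time $dt$ contributes $P\,dt/(1+z)^4$ to the present density. It arrives at $\omega_0=\omega/(1+z)$, in an interval $d\ln\omega_0=H(z)\,dt$. The variable $x=\omega_0/T_0=\omega/T$ is unchanged by the expansion, and so

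$$\Omega\equiv\frac1{\rho_c}\frac{d\rho}{d\ln\omega_0}=\frac{2GT_0^4}{5\rho_c}\,x^4e^{-x}\sum_a\int d\mu_a(\omega)\left[\frac{\beta\,\nu(E_a)}{H}\right]_{T=\omega/x}.\tag{8}$$

In this section we consider the emission in the interval $0.235\,\mathrm{eV}\le T\le1\,\mathrm{keV}$, which ends at $z\simeq1000$. We use three standard results of recombination theory [15, 16]:

- The excited levels have $\beta\le1$.
- For hydrogen at $z>1450$, they have $\beta=1$ to better than 1%, and the ionized fraction $X_p$ lies between its Saha value and 1.
- The recombination of He²⁺ to He⁺ follows the Saha equation to better than 1%.

We take $T_0=2.7255$ K, $h=0.674$, $\Omega_bh^2=0.0224$, $\Omega_mh^2=0.143$, $\Omega_rh^2=4.18\times10^{-5}$ and a helium mass fraction of 0.245. Then $f=n_{\rm He}/n_{\rm H}=0.0817$ and $2GT_0^4/5\rho_c=2.592\times10^{-60}\,\mathrm{cm^3\,s^{-1}}$. With $T$ in eV,

$$H=3.405\times10^{-13}\,T^{3/2}\sqrt{1+T/0.803}\ \mathrm s^{-1},\qquad n_{\rm H}=1.465\times10^4\,T^3\ \mathrm{cm}^{-3}.$$

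The transitions to the ground state then give

$$\boxed{\;\Omega_Z(x)=1.36\times10^{-57}\,Z^6\,x\int d\mu(u)\,\frac{u^3\,e^{x(1-u)/u}}{\sqrt{1+16.9\,Z^2u/x}}\;F_Z\;}\tag{9}$$

Here $F_Z=\beta n_en_+/n_{\rm H}^2$ is evaluated at $T=uB/x$. The measure $d\mu$ consists of the lines (2), the continuum (3), and the line (6) at $u=3/4$. Equation (9) holds both in and out of equilibrium. Its $3d$ term is

$$\Omega_{Z,3d}=3.78\times10^{-58}\,\frac{Z^6F_Z\,x\,e^{x/8}}{\sqrt{1+15.1Z^2/x}}.\tag{10}$$

This grows with $x$ for as long as bare nuclei are available. Each species therefore reaches its peak while it is still mostly ionized.

Let $\zeta_Z=n_{\rm H}\lambda^3e^{B/T}=4.854\times10^{-18}\,T^{3/2}e^{B/T}$, and let $\xi$ be the fraction of helium in the form He⁺. In Saha equilibrium,

$$F_1=X_p^2,\qquad \frac{1-X_p}{X_p^2}=\zeta_1,$$

$$F_2=f(1-\xi)(1+2f-f\xi),\qquad\frac{\xi}{1-\xi}=(1+2f-f\xi)\,\zeta_2 .$$

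For example, at $x=33.5$ the $3d$ line of He⁺ is emitted at $T=1.444$ eV. There $\zeta_2=0.196$, $\xi=0.184$ and $F_2=0.0766$, and Eq. (10) gives $2.4\times10^{-54}$. The other entries of Table I follow from Eq. (9) in the same way. For the closely spaced high lines and the continuum, we expand the integrand about $u=1$.

**Table I.** The spectrum $\Omega$ in units of $10^{-54}$. Frequencies are angular.

| $x$ | 20 | 25 | 30 | 32 | 33.5 | 35 |
|---|---|---|---|---|---|---|
| $\omega_0$ ($10^{13}\,\mathrm s^{-1}$) | 0.71 | 0.89 | 1.07 | 1.14 | 1.20 | 1.25 |
| H, all terms | 0.10 | 0.21 | 0.46 | 0.62 | 0.75 | 0.81 |
| He⁺, $3d$ | 0.28 | 0.71 | 1.68 | 2.26 | 2.45 | 1.77 |
| He⁺, $n\ge4$ and continuum | 0.12 | 0.18 | 0.28 | 0.33 | 0.37 | 0.39 |
| He⁺, $2p_{3/2}$ | 0.002 | 0.017 | 0.037 | 0.009 | 0.002 | 0.001 |
| Total | 0.50 | 1.12 | 2.47 | 3.22 | 3.57 | 2.96 |

The maximum is

$$\Omega\simeq3.6\times10^{-54}\quad\text{at}\quad\omega_0\simeq1.2\times10^{13}\ \mathrm s^{-1}.\tag{11}$$

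The hydrogen row is only weakly affected by the delay of recombination. Setting $X_p=1$ raises it by less than 10% at $x=33.5$ and by less than 30% at $x=35$. Electrons supplied by helium can raise it by at most $f\simeq8\%$.

Beyond $x=35$ the He⁺ term falls rapidly, while the hydrogen term requires the nonequilibrium $X_p$. In the standard history $X_p<1/2$ for $z<1250$, so Eq. (10) stays below $2.7\times10^{-54}$ down to $z=1000$. Even $X_p=1$ would give only $1.1\times10^{-53}$.

We next bound the transitions to levels with $n\ge2$. For these, $\beta\nu(E_a)\le\nu(-B/4)$. Writing $d\mu=\omega^2d\mu/(xT)^2$ in Eq. (8) and using Eq. (7), we have

$$\Omega_{n\ge2}\le\frac{2GT_0^4}{5\rho_c}\,x^2e^{-x}\,124B^2\,\max_T\frac{\nu(-B/4)}{HT^2}.$$

For hydrogen we use $n_en_+\le(1+2f)n_{\rm H}^2$. The maximum is then at $T=0.235$ eV, and the coefficient of $x^2e^{-x}$ is below $5.8\times10^{-51}$. For He⁺ we use $\nu(-B/4)=\xi n_{\rm He}e^{-3B/4T}$ and $\xi\le\min[1,(1+2f)\zeta_2]$. The maximum is at $T=1.39$ eV, and the coefficient is below $3\times10^{-52}$. Together,

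$$\Omega_{n\ge2}<7\times10^{-51}\,x^2e^{-x}.\tag{12}$$

This is 1.2% of the total at $x=20$, and less than $10^{-4}$ of it for $25\le x\le35$.

Neutral helium can be bounded without knowing its individual lines. Its mass quadrupole transitions to the ground state have $\omega\ge23.07$ eV, the energy of $3\,{}^1D$. In atomic units they obey $\int d\mu/\omega^3=\frac53\alpha_2$, where $\alpha_2=2.445$ is the quadrupole polarizability [17].

For neutral helium, $\nu$ in Eq. (8) is $\frac14n_en_{\rm He^+}\lambda^3e^{24.59/T}$, with $n_e\le(1+2f)n_{\rm H}$ and $n_{\rm He^+}\le n_{\rm He}$. The resulting bound on $\omega^3\nu/H$ is proportional to $T^6e^{24.59/T}/\sqrt{1+T/0.803}$, which decreases up to $T=4$ eV. Above that temperature $\xi<10^{-10}$. For $x\ge20$ the maximum is thus at the lowest frequency, and

$$\Omega_{\rm He\,I}<4.0\times10^{-58}\,\frac{x\,e^{0.066x}}{\sqrt{1+28.7/x}}.\tag{13}$$

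This is 2.5% of the total at the peak and less than 4% throughout Table I. We neglect the current quadrupole lines of He I and the transitions between its excited levels. The latter are suppressed by a further factor $e^{-19.8/T}$. For the stated parameters, the corrections bounded above change Eq. (11) by about 5% at most.

Let us compare with Ref. [5]. The final formula of that paper contains the expansion rate $H$. Inserting its present value, we find $4\times10^{-54}$ for hydrogen and $3\times10^{-48}$ for He⁺, which are the orders of magnitude quoted there. However, the relation $d\ln\omega_0=H\,dt$ requires the rate at emission. With $H(1100)=2.4\times10^4H_0$ and $H(6000)=4.3\times10^5H_0$, the same formula gives $2\times10^{-58}$ and $7\times10^{-54}$.

The remaining difference comes from the ionization history. Hydrogen radiates mainly near $z\simeq1500$, an epoch excluded in Ref. [5], and this raises its peak about four thousand times. Both species then peak at nearly the same $x$. By Eq. (10), their ratio is essentially $Z^6f\simeq5$ rather than $10^6$, and Table I gives 3.8.

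## IV. The Lyman-α line after recombination

The spin line is weak, but its upper level lies below $3d$ and becomes far more populated as the Universe cools. While the background radiation keeps $n=2$ and $n=3$ in Boltzmann equilibrium with each other, the ratio of the emitted powers in hydrogen is

$$\frac{P_\alpha}{P_{3d}}=\frac{\tilde\mu_2}{\mu_3}\Big(\frac{27}{32}\Big)^4e^{5B/36T}=2.7\times10^{-5}\,e^{1.889/T}.\tag{14}$$

This exceeds unity for $z<760$.

The spectrum of the line can be found without solving for the populations. We assume that the $2p$ fine structure levels are populated according to their weights. We also use the Sobolev approximation, in which the Lyman-α optical depth is [15, 18]

$$\tau_S=\frac{3\pi^2A\,n_{1s}}{H\omega^3}\gg1,\qquad A=A_{2p\to1s}.$$

Photons then leave the red side of the line with the occupation number $N_\gamma=n_{2p}/3n_{1s}$, whatever their origin.

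Gravitons escape freely. Their emitted power is $P_\alpha=\frac23n_{2p}\Gamma_\alpha\omega$, so their occupation number is

$$N_g=\frac{\pi^2P_\alpha}{H\omega^4}=\frac{2\Gamma_\alpha}{3A}\,\tau_SN_\gamma .$$

With Eq. (5), this becomes

$$\boxed{\;N_g=\frac{G\omega^2}{2\alpha}\,\tau_S\,N_\gamma\;}\tag{15}$$

The graviton line is thus a copy of the photon line, multiplied by a known function of redshift. In neutral gas during matter domination, the factor is $1.0\times10^{-48}(1+z)^{3/2}$. If $\mathcal N$ photons per hydrogen atom leave the line in one Hubble time, then

$$\Omega_\alpha=4.0\times10^{-58}\,(1+z)^{1/2}\,\mathcal N\quad\text{at}\quad\omega_0=\frac{1.55\times10^{16}}{1+z}\ \mathrm s^{-1}.\tag{16}$$

This applies both to residual recombinations and to the photons from the first stars.

The line remains stronger than $3d\to1s$ after Eq. (14) ceases to apply. For $z\lesssim300$, the rate of thermal excitation from $2p$ to $3d$ is below $3\times10^{-4}\,\mathrm s^{-1}$. This is negligible compared with the escape rate $A/\tau_S\gtrsim6\,\mathrm s^{-1}$, so $3d$ is fed only by cascades.

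An atom in $3d$ emits a graviton with probability $\Gamma_{3d}/A_{3d\to2p}=8.8\times10^{-48}$. Otherwise it falls to $2p$ and produces one escaping Lyman-α photon. By Eq. (15), the spin line therefore yields at least $0.1(1+z)^{3/2}$ times as many gravitons as the $3d$ line. This factor is about 500 at $z=300$ and 10 at $z=20$.

## V. Comparison with electron–positron annihilation

We finally ask whether the atomic peak is the largest primordial contribution at its frequency. The thermal background of Ref. [3] is calculated for a relativistic plasma and depends on the maximum temperature. Here we bound from below the contribution of the single process $e^+e^-\to\gamma g$ at $m_e/8\le T\le m_e/6$. Nucleosynthesis shows that the Universe passed through these temperatures.

At tree level, the amplitude with one graviton is the corresponding Compton amplitude multiplied by

$$\sqrt{\frac{2G}{\alpha}}\;\frac{(\epsilon\cdot p_1)(k\cdot p_2)-(\epsilon\cdot p_2)(k\cdot p_1)}{k\cdot q},$$

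up to a phase [19]. Here $p_{1,2}$ are the lepton momenta and $q$ is the photon momentum. The graviton has momentum $k$ and polarization $\epsilon^\mu\epsilon^\nu$.

For $g\gamma\to e^+e^-$ in the center-of-mass frame, the squared modulus of this factor is $(G/4\alpha)\,s\,v^2\sin^2\theta$, where $v^2=1-4m_e^2/s$. The Breit–Wheeler cross section [20] satisfies

$$\frac{d\sigma_{\gamma\gamma}}{d\cos\theta}=\frac{2\pi\alpha^2v}{s}\,\frac{1+2v^2\sin^2\theta-v^4-v^4\sin^4\theta}{(1-v^2\cos^2\theta)^2}\ge\frac{2\pi\alpha^2v}{s},$$

because the numerator of the second fraction exceeds its denominator by $2v^2-v^4(1+\sin^4\theta+\cos^4\theta)\ge0$. Hence $\sigma_{g\gamma}\ge\frac{2\pi}3G\alpha v^3$.

By detailed balance, $dN_g/dt=e^{-k/T}\Gamma_{\rm abs}$, where $\Gamma_{\rm abs}$ is the absorption rate of a graviton of energy $k$. The photon occupation number is at least $e^{-q/T}$, and the Pauli factor is at least $(1-e^{-6})^2>0.995$. With $\eta=m_e^2/kT$ and $s=4m_e^2(1+y)$,

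$$\Gamma_{\rm abs}\ge\frac{0.995\,T}{8\pi^2k^2}\int_{4m_e^2}^\infty ds\,s\,\sigma_{g\gamma}\,e^{-s/4kT}\ge0.995\,\frac{4G\alpha T^3}{3\pi}\,\eta^2e^{-\eta}\int_0^\infty\frac{y^{3/2}e^{-\eta y}}{\sqrt{1+y}}\,dy .$$

Jensen's inequality, applied to the convex function $(1+y)^{-1/2}$, gives

$$\Gamma_{\rm abs}\ge0.995\,\frac{G\alpha T^3e^{-\eta}}{\sqrt{\pi(\eta+5/2)}}.\tag{17}$$

In the chosen temperature range, the ratio of the $e^\pm$ entropy to the photon entropy is at most $\frac{45}{2\pi^4}6^3K_3(6)=0.123$. Entropy conservation then gives $x\le k/T\le1.04x$, and so $\eta\le64/x$. The effective number of relativistic species is below 4, so $H\le3.32\sqrt G\,T^2$. Also $dt\ge|dT|/HT$.

We integrate over $\Delta T=m_e/24$ and use $\Omega=\omega_0^4N_g/\pi^2\rho_c$. This gives

$$\Omega_{e^+e^-}\ge1.8\times10^{-32}\,\frac{x^4\,e^{-1.04x-64/x}}{\sqrt{5/2+64/x}}.\tag{18}$$

At $x=33.5$ the right-hand side exceeds $1.1\times10^{-42}$. All other processes and epochs can only add to it.

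## VI. Summary

We have calculated the graviton spectrum of primordial H and He⁺ in the band $20\le\omega_0/T_0\le35$, for emission at $10^3\lesssim z\lesssim4\times10^6$. All lines and the continuum ending on the ground state are summed in Eq. (9). The transitions to excited levels and the contribution of neutral helium are bounded by Eqs. (12) and (13). The peak is $\Omega\simeq3.6\times10^{-54}$ at $1.2\times10^{13}\,\mathrm s^{-1}$, and hydrogen supplies a fifth of it. This replaces the earlier estimate of $10^{-48}$.

The electron spin opens the transition $2p_{3/2}\to1s$, with the rate (5). In hydrogen it is stronger than $3d\to1s$ from $z\simeq760$ through the dark ages, and its spectrum is fixed by that of the Lyman-α photons.

At the frequency of the atomic peak, electron–positron annihilation guarantees a background more than eleven orders of magnitude larger. The atomic lines are therefore not the leading primordial source there. We have not considered emission inside stars and galaxies, and all of the signals discussed here are far below present sensitivities.
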